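\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Orthogonal bases for functions over multislices and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for an orthogonal basis of functions over an arbitrary multislice (the set of strings in which each color appears a prescribed number of times), including the symmetric group itself. The same construction yields an orthogonal eigenbasis for the perfect matching association scheme, and a basis for the span of all Specht polynomials which is orthogonal under \emph{every} exchangeable measure. All norms are explicit products. Filmus's basis for the slice is the special case of tableaux with two rows.

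We also strengthen the Wimmer--Friedgut theorem. On any finite set on which the symmetric group acts, a Boolean function of total influence $K \geq 1$ is $\epsilon$-close to a pseudo-junta of size $2^{O(K/\epsilon)}$ whose constraints involve $O(K/\epsilon)$ coordinates each. The bound does not depend on the domain, and it is optimal already on slices.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A slice of the Boolean hypercube consists of the strings in $\{0,1\}^n$ with a fixed number of ones. Filmus~\cite{Filmus} showed that the role of the Fourier characters can be filled on the slice by the polynomials
\begin{equation} \label{eq:filmus}
 \chi_B = \sum_{A < B} \prod_{i=1}^d (x_{a_i} - x_{b_i}).
\end{equation}
Here $B = \{b_1 < \dots < b_d\}$, and $A$ ranges over all sequences of distinct indices outside $B$ with $a_i < b_i$. These polynomials are pairwise orthogonal under every exchangeable measure, their norms obey a product formula, and they diagonalize the Johnson scheme.

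In this paper we remove the restriction to two colors. The \emph{multislice} $\cU_\kappa$ consists of the strings in $[\ell]^n$ in which color $c$ appears exactly $\kappa_c$ times. Taking $\ell = 2$ gives a slice, and taking $\ell = n$ gives the symmetric group. A slice involves only those representations of $S_n$ whose Young diagrams have at most two rows, each at most once. Multislices involve all diagrams, and with multiplicities. It is classical that Young's orthogonal representation leads to an orthogonal basis here as well. What we are after is a formula in the spirit of~\eqref{eq:filmus}.

Our formula makes two changes to~\eqref{eq:filmus}. We allow the indices $a_i$ to coincide, and we replace the product of differences by a signed sum over the group generated by the transpositions $(a_i\;b_i)$. The resulting operator puts a new row on top of a tableau, and we apply it once per row. This produces Young's orthogonal basis for every shape, in any representation of $S_n$, without any division. From it we obtain explicit orthogonal bases, together with their norms, for the span of all Specht polynomials under every exchangeable measure (Theorem~\ref{thm:polynomials}), for all multislices (Theorem~\ref{thm:multislice}), and for perfect matchings (Theorem~\ref{thm:matchings}). Specht polynomials are harmonic, and we show that the first of these results cannot be extended to all harmonic polynomials.

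\medskip

Filmus applied his basis to Wimmer's version~\cite{Wimmer} of Friedgut's junta theorem~\cite{Friedgut98}: on a slice of density $p \leq 1/2$, a Boolean function of total influence $K$ is $\epsilon$-close to a function of $p^{-O(K/\epsilon)}$ coordinates. This says nothing when $p$ is polynomially small, and in that regime juntas are indeed the wrong model, as the OR of $1/p$ coordinates shows. Hatami's \emph{pseudo-juntas}~\cite{Hatami} allow the set of relevant coordinates to vary with the input. We show that on \emph{every} finite set with an action of $S_n$, such a function is $\epsilon$-close to a pseudo-junta having $2^{O(K/\epsilon)}$ relevant coordinates on average (Theorem~\ref{thm:junta}). This bound is optimal up to the constant in the exponent, and Wimmer's theorem follows from our statement in a few lines.

\paragraph{Related work} Srinivasan~\cite{Srinivasan11} constructed the basis of the slice recursively, and Filmus and Lindzey~\cite{FL} derived~\eqref{eq:filmus} from his recursion. For perfect matchings, Srinivasan~\cite{Srinivasan20} constructs inductively one vector in each eigenspace.

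For general shapes, Murphy~\cite{Murphy} expressed Young's basis using products of Jucys--Murphy elements, and product formulas for the norms go back, in other normalizations, to James and Murphy~\cite{JamesMurphy} and to James and Mathas~\cite{JamesMathas}. Our proof passes through a product of this kind, and its expansion (Lemma~\ref{lem:factor}) resembles an identity of Jucys~\cite{Jucys}. The new element, as far as we know, is the closed formula. Ryom-Hansen~\cite{RH} and Fang, Lim and Tan~\cite{FLT} expand Young's basis in the standard basis for special tableaux, and Armon and Halverson~\cite{AH} describe the transition matrix as a sum over weighted paths. Our formula covers all tableaux, but it is not an expansion in the standard basis.

Wimmer's theorem was extended to multislices by Filmus, O'Donnell and Wu~\cite{FOW}, and sharpened through the log-Sobolev inequality of Salez~\cite{Salez}. These bounds depend on the density of the rarest color. On the symmetric group, isoperimetric inequalities for global functions appear in~\cite{FKLM}; see also~\cite{KL}. On the $p$-biased cube, Hatami~\cite{Hatami} obtained pseudo-juntas of size $2^{O(K^2/\epsilon^2)}$, which Liu and Meng~\cite{LM} used to prove Friedgut's DNF conjecture. Filmus and Minzer~\cite{FM} recently reached the optimal bound $2^{O(K/\epsilon)}$ on the $p$-biased cube, stating their result in terms of decision lists. They remark, omitting the details, that a similar result holds on product spaces and on the symmetric group. Our proof has the same outline as theirs: pass to low degree, keep only the terms covered by influential sets, and sample. What we add is a way of carrying this out on all $S_n$-sets at once, with no appeal to global hypercontractivity~\cite{KLLM}. We use a random pairing of the coordinates, in the spirit of Bourgain's randomization argument~\cite{Bourgain}.

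\paragraph{Synopsis} Section~\ref{sec:tableaux} collects the facts we need about the symmetric group. The formula and the norms appear in Section~\ref{sec:basis}, and Section~\ref{sec:multislice} applies them to multislices and perfect matchings. Section~\ref{sec:influences} introduces influences and random pairings, and Section~\ref{sec:junta} proves the pseudo-junta theorem and its optimality.

\paragraph{Notation} We write $[n] = \{1,\ldots,n\}$, and $S_W$ for the group of permutations of a set $W$. For a subgroup $G$ of $S_n$ we put $\Alt(G) = \sum_{\sigma \in G} \sgn(\sigma)\sigma$. Note that $\Alt(G)$ annihilates every vector fixed by some transposition in $G$. Permutations act on strings by $(\sigma x)_{\sigma(i)} = x_i$ and on functions by $(\sigma f)(x) = f(\sigma^{-1}x)$. All representations are real. Boolean functions take values in $\{0,1\}$, and two of them are \emph{$\epsilon$-close} if they differ with probability at most $\epsilon$.

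\section{Tableaux and Specht polynomials} \label{sec:tableaux}

Our basis elements are indexed by Young tableaux.

\begin{definition}
A \emph{standard tableau} $T$ on a finite set $W$ of positive integers is a filling of a Young diagram by the elements of $W$ which increases along rows and columns. By default $W = [n]$. The \emph{content} $c_T(m)$ is the column number of $m$ minus its row number. The group of permutations preserving each column is denoted $C_T$. We write $\dim\lambda$ for the number of standard tableaux of shape $\lambda$, and $\lambda'_j$ for the length of column $j$.

A \emph{semistandard tableau of weight $\kappa$} is a filling containing $\kappa_c$ copies of $c$ which increases weakly along rows and strictly along columns.

The \emph{Jucys--Murphy elements} of $W$ are $X^W_m = \sum_{i \in W,\, i < m} (i\;m)$ for $m \in W$. We put $X_m = X_m^{[n]}$.
\end{definition}

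A \emph{tabloid} of shape $\lambda$ is an ordered partition of $[n]$ into rows of sizes $\lambda_1,\lambda_2,\ldots$. Let $M^\lambda$ be the representation having the tabloids as an orthonormal basis, and let $e_T$ be the tabloid formed by the rows of $T$. The following facts are standard~\cite{Sagan,VO}.

\begin{proposition} \label{pro:standard}
\begin{enumerate}
\item[(a)] The Jucys--Murphy elements of $W$ commute. A standard tableau is determined by its sequence of contents.
\item[(b)] The irreducible representations $S^\lambda$ of $S_n$ are absolutely irreducible. Each has an orthonormal basis $\{y_T\}$, indexed by the standard tableaux of shape $\lambda$, such that $X_m y_T = c_T(m) y_T$ and
\[ (i\;i+1)\,y_T = \rho^{-1} y_T + \sqrt{1-\rho^{-2}}\; y_{(i\;i+1)T}, \qquad \rho = c_T(i+1) - c_T(i). \]
If $(i\;i+1)T$ is not standard then $\rho = \pm 1$ and the second term is absent.
\item[(c)] $M^\lambda$ contains exactly one copy of $S^\lambda$. It is spanned by the translates of $\Alt(C_T)e_T$.
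\item[(d)] The subspace of $S^\lambda$ fixed by $S_\kappa = S_{\kappa_1} \times \dots \times S_{\kappa_\ell}$ has dimension equal to the number of semistandard tableaux of shape $\lambda$ and weight $\kappa$.
\end{enumerate}
\end{proposition}

We identify $S^\lambda$ with its copy inside $M^\lambda$. It can also be realized by polynomials.

\begin{definition}
If $T$ has rows $R_1,\ldots,R_h$, let $x^T = \prod_r \prod_{i \in R_r} x_i^{r-1}$. The \emph{Specht polynomial} of $T$ is
\[ \Delta_T = \Alt(C_T)\, x^T = \prod_{\substack{i<j \\ \text{in the same column}}} (x_j - x_i). \]
The span of all polynomials $\sigma \Delta_T$, over all shapes, is denoted $\cP_n$.
\end{definition}

The map $e_T \mapsto x^T$ extends to an equivariant embedding of $M^\lambda$, and different shapes use different monomials. Hence $\cP_n$ contains each $S^\lambda$ exactly once. The shapes with at most two rows account for the harmonic multilinear polynomials of~\cite{Filmus}.

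\section{Young's orthogonal basis} \label{sec:basis}

We now define the operator underlying all our bases.

\begin{definition} \label{def:Y}
Let $R,B \subseteq [n]$ be disjoint. We write $A < B$ if $A = (a_b)_{b \in B}$ is a family of elements of $R$, \emph{not necessarily distinct}, such that $a_b < b$ for all $b \in B$. Let $G_{A,B}$ be the group generated by the transpositions $(a_b\;b)$, and define
\[ Y_{R,B} = \sum_{A < B} \Alt(G_{A,B}). \]
For a standard tableau $T$ with rows $R_1,\ldots,R_h$, let $B_r = R_{r+1} \cup \dots \cup R_h$ and
\[ Y_T = Y_{R_1,B_1} Y_{R_2,B_2} \cdots Y_{R_{h-1},B_{h-1}}. \]
\end{definition}

For example, if the rows of $T$ are $\{1,3\},\{2\},\{4\}$ then
\[ Y_T = \Bigl[\Alt(S_{\{1,2,4\}}) + \bigl(1-(1\;2)\bigr)\bigl(1-(3\;4)\bigr)\Bigr]\bigl(1-(2\;4)\bigr). \]
The reason for allowing repetitions in $A$ is that the sum then factors.

\begin{lemma} \label{lem:factor}
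We have
\[ Y_{R,B} = \prod_{b \in B} \bigl(|R \cap [b]| - X_b^{R \cup B}\bigr). \]
If we keep in $Y_{R,B}$ only the permutations which preserve $B$, we obtain $\prod_{b \in B} \bigl(|R \cap [b]| - X_b^{B}\bigr)$.
\end{lemma}
\begin{proof}
We use induction on $|B|$, the case $B = \emptyset$ being trivial. Let $b = \max B$ and $B' = B \setminus \{b\}$, and fix $A' < B'$. The orbits of $G_{A',B'}$ partition $(R \cup B) \cap [b-1]$ into $|R \cap [b]|$ blocks, each containing one element of $R$, and $G_{A',B'}$ is the product of the symmetric groups of the blocks. Choosing $a_b$ amounts to adding $b$ to one of the blocks $C$. Coset decomposition gives
\[ \Alt(S_{C \cup \{b\}}) = \Bigl(1 - \sum_{c \in C} (c\;b)\Bigr) \Alt(S_C). \]
Summing over the blocks, the extensions of $A'$ contribute $(|R \cap [b]| - X_b^{R \cup B}) \Alt(G_{A',B'})$. Summing over $A'$ proves the first claim. The elements of $G_{A,B}$ which preserve $B$ form the product of the groups $S_{C \cap B}$, and so the same argument proves the second claim.
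\end{proof}

The next lemma shows that $Y_{R,B}$ puts $R$ on top of $B$ as a new first row.

\begin{lemma} \label{lem:row}
Let $W = R \cup B$ and $Y = Y_{R,B}$, and let $w$ be a vector fixed by $S_R$. Then
\[ X_m^W Y w = \begin{cases} (|R \cap [m]| - 1)\, Yw & \text{if } m \in R, \\ Y (X_m^B - 1) w & \text{if } m \in B. \end{cases} \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:factor}, $X_m^W$ commutes with $Y$.

Suppose that $m \in R$, and let $Y' = Y_{R \setminus \{m\},\, (B \cap [m]) \cup \{m\}}$. By Lemma~\ref{lem:factor}, $Y'$ is the product of $|R \cap [m]| - 1 - X_m^W$ and the factors of $Y$ with $b < m$. Every group appearing in the definition of $Y'$ contains a transposition $(a\;m)$ with $a \in R$, and this transposition fixes $w$. Hence $Y'w = 0$, and so $Y(|R \cap [m]| - 1 - X_m^W)w = 0$.

Suppose next that $m \in B$, and let $D = (R \cap [m]) \cup \{m\}$. The vector
\[ (X_m^W - X_m^B + 1) w = \Bigl(1 + \sum_{a \in R \cap [m]} (a\;m)\Bigr) w \]
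is a multiple of $\sum_{\sigma \in S_D} \sigma w$, and so it is fixed by $S_D$. Every group $G_{A,B}$ contains the transposition $(a_m\;m) \in S_D$, and so $Y$ annihilates this vector.
\end{proof}

\begin{theorem} \label{thm:eigen}
Let $T$ be a standard tableau, and let $w$ be a vector, in any representation of $S_n$, which is fixed by all permutations preserving the rows of $T$. Then $X_m Y_T w = c_T(m) Y_T w$ for all $m \in [n]$.
\end{theorem}
\begin{proof}
We prove the claim for tableaux on any set $W$, with $X_m^W$ in place of $X_m$, by induction on the number of rows. The case of one row is clear. Otherwise let $\bar T$ be $T$ without its first row, and let $w' = Y_{\bar T} w$. Since $Y_{\bar T}$ commutes with $S_{R_1}$, the vector $w'$ is fixed by $S_{R_1}$. By induction, $X_m^{B_1} w' = (c_T(m)+1)w'$ for $m \in B_1$. For $m \in R_1$ we have $c_T(m) = |R_1 \cap [m]| - 1$. Now apply Lemma~\ref{lem:row} to $w'$.
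\end{proof}

We turn to the norms. If $b$ lies below row $r$, put
\[ h_r(b) = |R_r \cap [b]| + 1 - r - c_T(b). \]
Since $|R_r \cap [b]|$ is at least the column number of $b$, we have $h_r(b) \geq 2$.

\begin{theorem} \label{thm:norms}
For every standard tableau $T$, the vector $v_T = Y_T e_T$ equals $\pm\sqrt{N_T}\, y_T$, where
\[ N_T = \prod_{r} \prod_{b \in B_r} h_r(b)\bigl(h_r(b)-1\bigr). \]
\end{theorem}
\begin{proof}
Theorem~\ref{thm:eigen} and Proposition~\ref{pro:standard} show that $v_T$ is a multiple of $y_T$. Let $Y = Y_{R_1,B_1}$ and $w' = Y_{\bar T}e_T$, so that $v_T = Yw'$. By Lemma~\ref{lem:factor}, $Y$ is self-adjoint and multiplies $v_T$ by $\prod_{b \in B_1} h_1(b)$. Therefore
\[ \|v_T\|^2 = \langle w', Y v_T \rangle = \prod_{b \in B_1} h_1(b) \cdot \langle w', Y w' \rangle. \]
All tabloids in $w'$ have first row $R_1$, and so only permutations preserving $B_1$ contribute to $\langle w', Yw' \rangle$. Since $X_b^{B_1} w' = (c_T(b)+1)w'$, the second part of Lemma~\ref{lem:factor} gives
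\[ \langle w', Yw' \rangle = \prod_{b \in B_1} (h_1(b)-1) \cdot \|w'\|^2. \]
Finally, $\|w'\| = \|v_{\bar T}\|$, and the number $h_r(b)$ of $T$ equals the number $h_{r-1}(b)$ of $\bar T$. The theorem follows by induction on the number of rows.
\end{proof}

Our first basis consists of polynomials. A probability measure on $\RR^n$ is \emph{exchangeable} if it is invariant under $S_n$. We only consider measures with finite moments, and put $\langle f,g \rangle = \EE[fg]$.

\begin{theorem} \label{thm:polynomials}
The polynomials $\chi_T = Y_T x^T$, where $T$ ranges over all standard tableaux, form a basis of $\cP_n$. Under every exchangeable measure they are pairwise orthogonal, and for $T$ of shape $\lambda$,
\[ \|\chi_T\|^2 = \frac{N_T}{\prod_j \lambda'_j!}\, \|\Delta_T\|^2. \]
The last factor depends only on $\lambda$ and on the measure.
\end{theorem}
\begin{proof}
The polynomial $\chi_T$ is the image of $v_T$ under the embedding of $M^\lambda$, and so these polynomials form a basis. The operators $X_m$ are self-adjoint under every exchangeable measure, and so Theorem~\ref{thm:eigen} and Proposition~\ref{pro:standard}(a) give orthogonality. By Schur's lemma, the embedding multiplies all squared norms in $S^\lambda$ by the same constant. We find the constant from the vector $\Alt(C_T)e_T$, which has squared norm $\prod_j \lambda'_j!$ and is mapped to $\Delta_T$.
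\end{proof}

Suppose that $T$ has two rows, the second being $B = \{b_1 < \dots < b_d\}$. If $a_b = a_{b'}$ for some $b \neq b'$, then $(b\;b') \in G_{A,B}$ fixes $x^T$ and the term of $A$ vanishes. Thus $\chi_T = (-1)^d \chi_B$. Moreover $h_1(b_i) = b_i - 2i + 2$, and we recover Theorems~3.1 and~3.2 of~\cite{Filmus}.

A general polynomial is \emph{harmonic} if it is annihilated by $\sum_i \partial^k/\partial x_i^k$ for all $k \geq 1$. Specht polynomials are harmonic, and one might hope that Theorem~\ref{thm:polynomials} extends to all harmonic polynomials. It does not.

\begin{proposition}
For $n \geq 3$, no basis of the harmonic polynomials is orthogonal under every exchangeable measure.
\end{proposition}
\begin{proof}
The harmonic polynomials form a finite-dimensional space, in which $S^{(n-1,1)}$ occurs once in each degree $r \in [n-1]$ and nowhere else~\cite{Stanley}. Let $q_{r,1},\ldots,q_{r,n}$ span the copy of degree $r$, where $\sigma q_{r,i} = q_{r,\sigma(i)}$ and $\sum_i q_{r,i} = 0$. Put $g_{rs} = \sum_i q_{r,i} q_{s,i}$. The inner product of a measure $\nu$ on the sum of these copies is the tensor product of a fixed form and the matrix $G_\nu = (\EE_\nu[g_{rs}])_{r,s}$.

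Suppose that one basis diagonalizes all the inner products. Then the operators representing them with respect to the Gaussian measure $\gamma$ are simultaneously diagonalizable. These operators are equivariant, and so the matrices $G_\gamma^{-1}G_\nu$ are also simultaneously diagonalizable. Hence the $G_\nu$ span a space of dimension at most $n-1$. Letting $\nu$ range over the uniform measures on orbits, we see that the same holds for the polynomials $g_{rs}$.

However, the $n-1$ polynomials $g_{rr}$ are non-zero and homogeneous of distinct even degrees. With $z_i = x_i - \frac1n\sum_j x_j$ we can take $q_{1,i} = z_i$ and $q_{2,i} = z_i^2 - \frac1n \sum_j z_j^2$, and so $g_{12} = \sum_i z_i^3$ is a non-zero cubic. This gives $n$ independent polynomials, a contradiction.
\end{proof}

\section{Multislices} \label{sec:multislice}

On a multislice the representation $S^\lambda$ can occur many times. We separate the copies by applying the formula on both sides. All inner products are with respect to the uniform measure.

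\begin{definition}
Let $\omega$ be the non-decreasing string in $\cU_\kappa$, let $\delta_\omega$ be its indicator function, and let $S_\kappa$ be its stabilizer. For a tableau $U$ on $[n]$, let $\omega(U)$ be obtained by replacing each entry $i$ with $\omega_i$. If $P$ is semistandard of weight $\kappa$, let $\tilde P$ be the standard tableau with $\omega(\tilde P) = P$ in which the boxes of each color are numbered from left to right.

For $T$ standard of the same shape as $P$, let $Z_{T,P}$ be the sum of all permutations mapping each row of $\tilde P$ onto the corresponding row of $T$. Define
\[ \chi_{T,P} = Y_T\, Z_{T,P}\, Y_{\tilde P}^*\, \delta_\omega, \]
where $Y^*_{\tilde P}$ is the product of the factors of $Y_{\tilde P}$ in reverse order.
\end{definition}

Concretely, each term $\sigma Z_{T,P} \tau \delta_\omega$ in this expression is a multiple of the indicator that the colors have prescribed counts on each row of $\sigma T$. The condition on the first row follows from the others. Thus for shape $\lambda$, the function $\chi_{T,P}$ is an explicit polynomial of degree at most $n - \lambda_1$ in the indicators $\one[x_i = c]$.

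The norms involve one more product. For a tableau $U$ such that $\omega(U)$ is semistandard, put
\[ W_U = \prod_{\substack{i < j \\ \omega_i = \omega_j}} \Bigl(1 + \frac{1}{c_U(j) - c_U(i)}\Bigr). \]

\begin{theorem} \label{thm:multislice}
The functions $\chi_{T,P}$ form an orthogonal basis for the functions on $\cU_\kappa$. They satisfy $X_m \chi_{T,P} = c_T(m)\chi_{T,P}$, and if $T$ and $P$ have shape $\lambda$ then
\[ \|\chi_{T,P}\|^2 = \frac{\kappa_1! \cdots \kappa_\ell!}{\dim \lambda}\, N_T\, N_{\tilde P}\, W_{\tilde P}. \]
\end{theorem}
\begin{proof}
The eigenvalue equations are a case of Theorem~\ref{thm:eigen}. We have $Z_{T,P} = \sum_\pi \langle e_T, \pi e_{\tilde P} \rangle \pi$, and $Y^*_{\tilde P}$ is the image of $Y_{\tilde P}$ under $\sigma \mapsto \sigma^{-1}$. Therefore $Y_T Z_{T,P} Y^*_{\tilde P} = \sum_\pi \langle v_T, \pi v_{\tilde P} \rangle \pi$, and so
\[ \chi_{T,P}(\pi\omega) = \langle v_T, \pi u_P \rangle, \qquad u_P = \sum_{\sigma \in S_\kappa} \sigma v_{\tilde P}. \]
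By Schur's orthogonality relations, functions of different shapes are orthogonal, while within shape $\lambda$,
\[ \langle \chi_{T,P}, \chi_{T',P'} \rangle = \langle v_T, v_{T'} \rangle \langle u_P, u_{P'} \rangle / \dim\lambda. \]
The number of pairs $(T,P)$ is $|\cU_\kappa|$ by the Robinson--Schensted--Knuth correspondence. It thus suffices to show that the $u_P$ are orthogonal, that $\|u_P\|^2 = |S_\kappa| N_{\tilde P} W_{\tilde P}$, and that $W_{\tilde P} > 0$.

The boxes of any one color in $P$ lie in distinct columns. Their contents are therefore distinct, and two of them have consecutive contents only if they are adjacent in a row. Hence among the $|S_\kappa|$ fillings $U$ with $\omega(U) = P$, the standard ones have $W_U > 0$ and the others have $W_U = 0$. For distinct numbers $t_1,\ldots,t_k$ we have
\[ \sum_{\sigma \in S_k} \prod_{i<j} \Bigl(1 + \frac{1}{t_{\sigma(j)} - t_{\sigma(i)}}\Bigr) = k!. \]
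Indeed, the left-hand side is an alternating polynomial of degree at most $\binom k2$ divided by the Vandermonde determinant, and so is a constant, which we find by moving the $t_i$ far apart. Applying this to each color shows that the vector
\[ z_P = \sum_{\substack{U \text{ standard} \\ \omega(U) = P}} \sqrt{W_U}\; y_U \]
has squared norm $|S_\kappa|$.

We claim that $z_P$ is fixed by every $s = (i\;i+1) \in S_\kappa$. Let $U$ appear in the sum, and put $\rho = c_U(i+1) - c_U(i)$. If $sU$ is not standard then $\rho = 1$ and $s y_U = y_U$. Otherwise $W_{sU} = W_U (1-\rho^{-1})/(1+\rho^{-1})$, and the coefficient of $y_U$ in $s z_P$ is
\[ \rho^{-1}\sqrt{W_U} + \sqrt{1-\rho^{-2}}\sqrt{W_{sU}} = \sqrt{W_U}. \]
This proves the claim. The vectors $z_P$ involve disjoint sets of tableaux, and so by Proposition~\ref{pro:standard}(d) they form an orthogonal basis for the vectors fixed by $S_\kappa$. Since $u_P/|S_\kappa|$ is the projection of $v_{\tilde P} = \pm\sqrt{N_{\tilde P}}\,y_{\tilde P}$ onto this subspace, $u_P = \pm\sqrt{N_{\tilde P} W_{\tilde P}}\; z_P$.
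\end{proof}

In particular, the $\chi_{T,P}$ are eigenvectors of the transposition graph of $\cU_\kappa$, whose adjacency operator is $\sum_m X_m$. Every exchangeable measure on $[\ell]^n$ is a mixture of uniform measures on multislices. Hence if we extend each $\chi_{T,P}$ by zero and let $\kappa$ vary, we get a basis for \emph{all} functions on $[\ell]^n$ which is orthogonal under every exchangeable measure.

\paragraph{Perfect matching association scheme} Let $n$ be even. The functions on perfect matchings of $[n]$ decompose as $\bigoplus_{\mu \vdash n/2} S^{2\mu}$, and the summands are the eigenspaces of the perfect matching association scheme. We use the following fact~\cite[Section~VII.2]{Macdonald}. Let $\Pi_\mu$ be the matrix of the projection onto $S^{2\mu}$. Let $p_{m,m'} = \prod_i p_{k_i}$ be a product of power sums, where $2k_1,2k_2,\ldots$ are the cycle lengths of $m \cup m'$. Then $\sum_{m,m'} \Pi_\mu(m,m')\, p_{m,m'}$ is $\dim 2\mu$ times the zonal polynomial of $\mu$. The coefficient of $x_1^{\mu_1}x_2^{\mu_2}\cdots$ in the latter is
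\[ \zeta_\mu = \prod_{(r,j) \in \mu} \bigl(2(\mu_r - j) + \mu'_j - r + 1\bigr). \]

\begin{theorem} \label{thm:matchings}
For a standard tableau $T$ of shape $2\mu$, let $w_T$ be the indicator that every edge of the matching lies within a row of $T$. The functions $Y_T w_T$ form an orthogonal basis of eigenvectors for the perfect matching association scheme, and $\|Y_T w_T\|^2 = N_T \zeta_\mu/(n-1)!!$.
\end{theorem}
\begin{proof}
We use the counting measure, and divide by the number $(n-1)!!$ of matchings at the end. Extend $e_T \mapsto w_T$ to an equivariant map $\Theta$ on $M^{2\mu}$. By Schur's lemma, it multiplies squared norms in $S^{2\mu}$ by a constant $\gamma$. Computing the Hilbert--Schmidt norm of $\Pi_\mu \Theta$ in two ways,
\[ \gamma \dim 2\mu = \sum_{\text{tabloids } e} \langle \Theta e, \Pi_\mu \Theta e \rangle = \sum_{m,m'} \Pi_\mu(m,m')\, n_{m,m'}, \]
where $n_{m,m'}$ counts the tabloids in which every cycle of $m \cup m'$ lies within a row. This count is the coefficient of $x_1^{\mu_1}x_2^{\mu_2}\cdots$ in $p_{m,m'}$, and so $\gamma = \zeta_\mu > 0$. Since $Y_T w_T = \Theta v_T$, the theorem follows from Theorem~\ref{thm:norms}.
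\end{proof}

\section{Influences} \label{sec:influences}

From now on we fix a \emph{domain}: a finite set $\cX$ with an action of $S_n$ and an invariant probability measure of full support. Multislices and perfect matchings are examples. We no longer need the closed formula, only the decomposition by tableaux.

\begin{definition}
For $V \subseteq [n]$, the \emph{$V$-cells} are the orbits of $S_{[n] \setminus V}$ on $\cX$. A function is \emph{$V$-local} if it is constant on $V$-cells. Averaging over $S_{[n] \setminus V}$ is denoted $E_V$.

The \emph{influence} of a transposition $e$ is $\Inf_e[f] = \frac12\|f - ef\|^2$, and the \emph{total influence} is $\Inf[f] = \frac1n \sum_e \Inf_e[f]$. The projection of $f$ onto the representations $S^\lambda$ with $\lambda_1 = n-j$ is denoted $f^{=j}$.
\end{definition}

On a multislice, a $V$-cell is specified by the colors of the coordinates in $V$. On perfect matchings, it is specified by the edges inside $V$. Our normalization of influences is that of~\cite{Filmus}.

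\begin{lemma} \label{lem:levels}
Every function satisfies $\sum_j j \|f^{=j}\|^2 \leq 2\Inf[f]$.
\end{lemma}
\begin{proof}
We have $n\Inf[f] = \langle f, (\binom n2 - \sum_m X_m) f \rangle$. On $S^\lambda$, the operator $\sum_m X_m$ is multiplication by the sum of the contents, which is at most $\sum_r \binom{\lambda_r}{2} \leq n(\lambda_1-1)/2$. Hence $\binom n2 - \sum_m X_m$ is at least $n(n-\lambda_1)/2$ there.
\end{proof}

We would like to split $f$ into local pieces that are exactly orthogonal. We achieve this by pairing up the coordinates.

\begin{definition}
A \emph{pairing} $\cM$ is a set of $\lfloor n/2 \rfloor$ disjoint transpositions. For $S \subseteq \cM$, let $V(S)$ be the set of points moved by $S$. Given an integer $d \geq 1$, define
\[ Q_S = E_{V(S)} \prod_{e \in S} \frac{1-e}{2}, \qquad \Lambda_\cM = \sum_{\substack{S \subseteq \cM \\ 1 \leq |S| \leq d}} 2^{|S|} Q_S. \]
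\end{definition}

The operator $Q_S$ is the orthogonal projection onto the $V(S)$-local functions that are negated by every $e \in S$. Such functions are fixed by every $e \in \cM \setminus S$, and so the ranges of the different $Q_S$ are orthogonal. On a slice, the range of $Q_S$ is spanned by a single product of differences, as in~\eqref{eq:filmus}. The next lemma shows that on average, $\Lambda_\cM$ recovers the low-degree part of a function.

\begin{lemma} \label{lem:reproduce}
If $n \geq 32d^2$ and $\cM$ is a uniformly random pairing, then every function $f$ satisfies
\[ \Bigl\| \EE_\cM[\Lambda_\cM f] - \sum_{j=1}^d f^{=j} \Bigr\| \leq \frac{20d^2}{n} \|f - f^{=0}\|. \]
\end{lemma}
\begin{proof}
For $k \in [d]$, the element $\EE_\cM \sum_{|S|=k} 2^k Q_S$ of the group algebra is central. Taking traces, it acts on $S^\lambda$ as the scalar
\[ \theta_k = 2^k \binom{\lfloor n/2 \rfloor}{k} \frac{r_k}{\dim\lambda}, \]
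where $r_k$ is the rank of $Q_S$ on $S^\lambda$. By Frobenius reciprocity and Pieri's rule, $r_k$ counts the standard tableaux of shape $\lambda$ with two properties. The entries $1,\ldots,n-2k$ lie in the first row, and in each of the $k$ pairs $\{n-2k+1,n-2k+2\},\ldots,\{n-1,n\}$ the larger entry lies in a strictly lower row than the smaller one.

Let $\bar\lambda$ be $\lambda$ without its first row, and let $j = n-\lambda_1$ be its size. The entries below the first row consist of all $k$ larger entries and $j-k$ of the smaller ones. Hence $r_k = 0$ unless $k \leq j \leq 2k$, in which case $r_k \leq \binom{k}{j-k}\dim\bar\lambda$. Equality holds when $j = k$, since $n - 2k \geq k$. In particular all $\theta_k$ vanish if $j = 0$ or $j > 2d$, and so we assume that $1 \leq j \leq 2d$.

Put $\eta = 4d^2/n \leq 1/8$ and $\beta = (1-2j/n)^j \geq 1 - 2\eta \geq 3/4$. Any $j$ entries larger than $j$ can be placed below the first row, and so
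\[ \beta \frac{n^j}{j!} \leq \binom{n-j}{j} \leq \frac{\dim\lambda}{\dim\bar\lambda} \leq \binom nj \leq \frac{n^j}{j!}. \]
The quantity $2^j\binom{\lfloor n/2 \rfloor}{j}$ lies between the same two extremes. Therefore $\beta \leq \theta_j \leq 1/\beta$ if $j \leq d$, and for $k = j-t < j$,
\[ \theta_k \leq \frac{n^k}{k!} \binom kt \frac{j!}{\beta n^j} \leq \frac{1}{\beta}\Bigl(\frac{j^2}{n}\Bigr)^t \leq \frac43 \eta^t. \]
It follows that $\sum_{k=1}^d \theta_k$ differs from $\one[j \leq d]$ by at most $\frac83\eta + \frac43 \cdot \frac{\eta}{1-\eta} \leq 5\eta$.
\end{proof}

The following lemma serves as a substitute for independence.

\begin{lemma} \label{lem:independence}
Let $n \geq 32d^2$ and $|V|,|V'| \leq 2d$. If $a \geq 0$ is $V$-local, $a' \geq 0$ is $V'$-local, and $U = V \cap V'$, then $E_U[aa'] \leq 2\,E_U[a]\,E_U[a']$.
\end{lemma}
\begin{proof}
Fix $x$, and let $\sigma$ be uniform in $S_{[n] \setminus U}$. The values $a(\sigma^{-1}x)$ and $a'(\sigma^{-1}x)$ depend only on the restrictions of $\sigma$ to $V \setminus U$ and to $V' \setminus U$, respectively. These restrictions are distributed as two independent random injections into $[n] \setminus U$, conditioned on having disjoint images. The event we condition on has probability at least $1 - 4d^2/(n-2d) \geq 1/2$.
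\end{proof}

\section{Pseudo-junta theorem} \label{sec:junta}

We first adapt Hatami's definition to arbitrary domains.

\begin{definition}
A \emph{constraint} is a pair $(V,C)$, where $C$ is a $V$-cell. A point $x$ \emph{satisfies} it if $x \in C$. Given a family of constraints, let $J(x)$ be the union of the sets $V$ over all constraints satisfied by $x$. A function $g$ is a \emph{pseudo-junta} for this family if $g(x) = g(y)$ whenever $J(x) = J(y)$ and $x,y$ lie in the same $J(x)$-cell. Its \emph{width} is the largest value of $|V|$, and its \emph{size} is $\EE|J(x)|$.
\end{definition}

If $x$ and $y$ are related in this way, then they satisfy the same constraints. Consequently, any function of several pseudo-juntas is a pseudo-junta for the union of their families, whose size is at most the sum of the sizes.

The main step is to approximate $\Lambda_\cM f$ by a pseudo-junta. We use Bonami's lemma~\cite[Chapter~9]{ODonnell}: a multilinear polynomial $P$ of degree at most $d$ in independent uniform signs satisfies $\EE[P^4] \leq 9^d \EE[P^2]^2$.

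\begin{lemma} \label{lem:truncate}
Let $f$ be Boolean, $n \geq 32d^2$ and $\delta > 0$. For every pairing $\cM$ there is a real-valued pseudo-junta $h_\cM$ of width at most $2d$ and size at most $d2^{d-1}/\delta$ such that
\[ \|\Lambda_\cM f - h_\cM\|^2 \leq 4^d (18^d\delta)^{1/4} \sum_{e \in \cM} \Inf_e[f]. \]
\end{lemma}
\begin{proof}
In this proof $S,S',H$ range over non-empty subsets of $\cM$ of size at most $d$. Put
\[ F_S = Q_S f, \qquad I_H = \sum_{S \supseteq H} E_{V(H)}[F_S^2]. \]
The function $I_H$ is $V(H)$-local and is fixed by every $e \in \cM$. Call $H$ \emph{heavy} at $x$ if $I_H(x) \geq \delta$. Our constraints are the $V(H)$-cells on which $H$ is heavy, for all $H$. Since $\sum_S \|F_S\|^2 \leq \|f - \EE f\|^2 \leq 1/4$, Markov's inequality gives
\[ \EE|J| \leq \frac{2d}{\delta} \sum_H \EE[I_H] \leq \frac{2d\,2^d}{\delta} \sum_S \|F_S\|^2 \leq \frac{d2^{d-1}}{\delta}. \]
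Say that $S$ is \emph{covered} at $x$ if it is a union of sets that are heavy at $x$, and define
\[ h_\cM = \sum_S 2^{|S|} F_S\, \one[S \text{ is covered}]. \]
The constraints satisfied by $x$ determine which sets are covered, and a covered set has $V(S) \subseteq J(x)$. Hence $h_\cM$ is a pseudo-junta.

For $e \in S$, let $u_{S,e}$ be the product of $F_S$ and the indicator that no $H$ with $e \in H \subseteq S$ is heavy. This indicator is $V(S)$-local and fixed by $\cM$, and so $u_{S,e}$ lies in the range of $Q_S$. The same is true of $F_S\one[S \text{ is not covered}]$. By orthogonality of the ranges,
\[ \|\Lambda_\cM f - h_\cM\|^2 = \sum_S 4^{|S|} \EE\bigl[F_S^2\, \one[S \text{ is not covered}]\bigr] \leq 4^d \sum_{e \in \cM} \sum_{S \ni e} \|u_{S,e}\|^2. \]

Fix $e$, and put $u = \sum_{S \ni e} u_{S,e}$ and $D = (f - ef)/2$. Since $eu = -u$, H\"older's inequality gives
\begin{equation} \label{eq:holder}
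 \sum_{S \ni e} \|u_{S,e}\|^2 = \langle f,u \rangle = \langle D,u \rangle \leq \|D\|_{4/3} \|u\|_4.
\end{equation}
The function $D$ equals $\pm 1/2$ with probability $2\Inf_e[f]$, and vanishes otherwise. Therefore $\|D\|^2 = \Inf_e[f]/2$ and $\|D\|_{4/3} \leq \Inf_e[f]^{3/4}$.

To bound $\|u\|_4$, apply to $x$ a random element of the group generated by $\cM$. This preserves the measure, and turns $u$ into a polynomial of degree at most $d$ in independent signs, with coefficients $u_{S,e}(x)$. By Bonami's lemma and Lemma~\ref{lem:independence}, grouping the pairs $S,S'$ according to $H = S \cap S'$,
\[ \|u\|_4^4 \leq 9^d \sum_{S,S' \ni e} \EE[u_{S,e}^2 u_{S',e}^2] \leq 2 \cdot 9^d \sum_{H \ni e} \EE\Bigl[\Bigl(\sum_{S \supseteq H} E_{V(H)}[u_{S,e}^2]\Bigr)^2\Bigr]. \]
The inner sum is at most $I_H$, and it vanishes wherever $H$ is heavy. Its square is therefore at most $\delta I_H$. Since $F_S = Q_S D$ for $S \ni e$,
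\[ \sum_{H \ni e} \EE[I_H] \leq 2^{d-1} \sum_{S \ni e} \|F_S\|^2 \leq 2^{d-1}\|D\|^2. \]
Thus $\|u\|_4^4 \leq 18^d \delta \Inf_e[f]$, and the right-hand side of~\eqref{eq:holder} is at most $(18^d\delta)^{1/4}\Inf_e[f]$.
\end{proof}

The theorem now follows by averaging over a few random pairings.

\begin{theorem} \label{thm:junta}
Let $f$ be a Boolean function on any domain, and let $d \geq 1$ be an integer. There is a Boolean pseudo-junta $g$ of width at most $2d$ and size at most $2^{20d}$ such that $\Pr[f \neq g] \leq 128\Inf[f]/d$.
\end{theorem}
\begin{proof}
If $n < 32d^3$ then we take all constraints with $|V| = 1$. This gives $J(x) = [n]$, and so we can take $g = f$. Assume therefore that $n \geq 32d^3$. Put $K = \Inf[f]$, $t = d4^d$ and $\delta = 18^{-d}t^{-4}$. Choose independent random pairings $\cM_1,\ldots,\cM_t$, and let
\[ h = f^{=0} + \frac1t \sum_{i=1}^t h_{\cM_i}. \]
Since $f^{=0}$ is $\emptyset$-local, $h$ is a pseudo-junta. Its width is at most $2d$, and its size is at most $td2^{d-1}/\delta = \frac12 d^6\, 36864^d \leq 2^{20d}$.

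We write $f - h$ as the sum of four terms:
\[ \sum_{j>d} f^{=j}, \qquad \sum_{j=1}^d f^{=j} - \EE_\cM[\Lambda_\cM f], \qquad \EE_\cM[\Lambda_\cM f] - \frac1t\sum_i \Lambda_{\cM_i} f, \qquad \frac1t \sum_i (\Lambda_{\cM_i} f - h_{\cM_i}). \]
Each has expected squared norm at most $2K/d$. For the first this is Lemma~\ref{lem:levels}, which also shows that $\|f - f^{=0}\|^2 \leq 2K$. For the second it follows from Lemma~\ref{lem:reproduce}, since $20d^2/n \leq 1/d$. For the third it follows from independence, since $\|\Lambda_\cM f\|^2 \leq 4^d\|f - f^{=0}\|^2$. For the fourth it follows from convexity and Lemma~\ref{lem:truncate}, since $4^d(18^d\delta)^{1/4} = 1/d$ and
\[ \EE_\cM \sum_{e \in \cM} \Inf_e[f] = \frac{\lfloor n/2 \rfloor}{\binom n2}\, nK \leq 2K. \]
Hence some choice of the pairings satisfies $\|f-h\|^2 \leq 32K/d$. Rounding $h$ to the nearest value in $\{0,1\}$ gives a pseudo-junta $g$ with $\Pr[f \neq g] \leq 4\|f-h\|^2$.
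\end{proof}

To get error $\epsilon$, take $d = \lceil 128\Inf[f]/\epsilon \rceil$. The Wimmer--Friedgut theorem and its extension to multislices follow.

\begin{corollary}
Let $f$ be a Boolean function on $\cU_\kappa$, and let $p = \min_c \kappa_c/n > 0$. For every integer $d \geq 1$, the function $f$ is $(128\Inf[f]/d)$-close to a Boolean function of at most $2^{20d}(3/p)^{2d}$ coordinates.
\end{corollary}
\begin{proof}
Since $a(a-1)\cdots(a-j+1) \geq (a/3)^j$ for $j \leq a$, every $V$-cell has measure at least $(p/3)^{|V|}$. In Theorem~\ref{thm:junta}, every coordinate appearing in some constraint thus belongs to $J(x)$ with probability at least $(p/3)^{2d}$. So there are at most $2^{20d}(3/p)^{2d}$ such coordinates, and $g$ depends only on them.
\end{proof}

Filmus and Minzer~\cite{FM} show that their bound for decision lists is tight. We close by showing, using a variant of the address function, that the size in Theorem~\ref{thm:junta} cannot be improved even if we allow constraints of unbounded width.

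\begin{proposition}
For all $K \geq 1$ and $0 < \epsilon \leq 1/200$ there is a Boolean function $f$ on a slice such that $\Inf[f] = O(K)$, and every Boolean pseudo-junta $\epsilon$-close to $f$ has size at least $2^{K/(4\epsilon)}$.
\end{proposition}
\begin{proof}
Let $m = \lceil K/\epsilon \rceil \geq 200$, and consider the slice with $n/L$ ones. Below, $o(1)$ refers to letting first $n$ and then $L$ tend to infinity. Fix disjoint blocks of coordinates: a gate of size $\lfloor 200\epsilon L \rfloor$, address blocks $D_1,\ldots,D_m$ of size $L$, and data blocks $F_a$ of size $L$ for $a \subseteq [m]$. A block is \emph{hit} if it contains a one. Let $\alpha(x) = \{j : D_j \text{ is hit}\}$, and let $f(x) = 1$ if both the gate and $F_{\alpha(x)}$ are hit.

As $n \to \infty$, the coordinates in the blocks become independent with mean $1/L$. The gate is hit with probability $\gamma \in [100\epsilon,200\epsilon]$, and any other block is missed with probability $1/e + o(1)$. Up to $o(1)$, the total influence is at most $1/L$ times the expected number of pivotal coordinates. Hence $\Inf[f] \leq 200\epsilon + (m+1)\gamma + o(1) = O(K)$.

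Let $g$ be a pseudo-junta of size $s \leq 2^m$ which is $\epsilon$-close to $f$. From now on we condition on the gate being hit, so that $\Pr[f \neq g] \leq 1/100$ and $\EE|J| \leq s/\gamma$. For a union $I$ of $r$ blocks other than the gate, obtain $x^I$ from $x$ by moving the ones in $I$ to random zero positions outside all blocks. Then
\begin{equation} \label{eq:density}
 \Pr[x^I = y] = (e^r + o(1))\Pr[x = y] \quad \text{for every $y$ vanishing on $I$}.
\end{equation}
In particular $\EE|J(x^I)|$ stays bounded. Given $x^I$, each coordinate has been changed with probability $o(1)$. Given $x$, the same holds for each coordinate outside $I$. So with probability $1-o(1)$, for all $I$ simultaneously, $x$ and $x^I$ agree on $J(x^I)$ and on $J(x) \setminus I$. In this event $J(x^I) \subseteq J(x)$. If moreover $J(x)$ avoids $I$, then $J(x^I) = J(x)$ and $g(x^I) = g(x)$.

Take first $I = F_{\alpha(x)}$, so that $f(x^I) = 0$. By~\eqref{eq:density}, $g(x) \neq g(x^I)$ with probability at least $1 - 1/e - (1+e)/100 - o(1) > 0.59$. Let $\mathcal{E}_a$ be the set of $x$ such that $\alpha(x) = a$ and $J(x)$ meets $F_a$. We have shown that $\sum_a \Pr[\mathcal{E}_a] \geq 1/2$.

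Take next $I = \bigcup_{j \notin a} D_j$. Using $J(x^I) \subseteq J(x)$ and~\eqref{eq:density},
\[ \Pr[J(x) \text{ meets } F_a] \geq \Pr[x^I \in \mathcal{E}_a] - o(1) = e^{m-|a|}\Pr[\mathcal{E}_a] - o(1). \]
By Chebyshev's inequality, $m - |\alpha(x)| \geq m/4$ with probability at least $0.9$. Summing over $a$ gives $s/\gamma \geq e^{m/4}/4$. Since $\gamma \geq 100/m$, we conclude that $s \geq 25e^{m/4}/m \geq 2^{m/4}$.
\end{proof}

\end{document}
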